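\documentclass[10pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\newtheorem*{corx}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\ua}{\underline\alpha}
\newcommand{\ub}{\underline\beta}
\newcommand{\ug}{\underline\gamma}
\newcommand{\uN}{\underline N}
\newcommand{\tC}{\widetilde{Coh}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
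\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mm}{\mathsf m}
\newcommand{\sm}{\mathsf s}
\newcommand{\sX}{\mathsf X}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}

\begin{document}

\title{KLR-Schur algebras of coherent sheaves on a curve:\\ Generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a diagrammatic presentation of the Schur algebra of coherent sheaves on a smooth projective curve, in every rank and every genus. For $\mathbb P^1$ this solves a problem raised by Schiffmann and Yang. The generators are splits, merges and tautological classes. Apart from three elementary families, the only relation is a categorical form of Green's formula, whose coefficients we write down explicitly. One further relation yields the Ext algebra of Laumon's Eisenstein sheaves on the stack of vector bundles.
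\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Motivation}
The KLR algebra of a quiver has two descriptions. It is given by diagrammatic generators and relations \cite{KL,R}, and it is the Ext algebra of Lusztig's complexes on the stack of representations \cite{VV}. Most applications play one description against the other.

Schiffmann and Yang \cite{SY} carried the geometric description over to coherent sheaves on $\mathbb P^1$, and their definition makes sense for any smooth projective curve $X$. For a sequence $\ua$ of classes with sum $\alpha$, let $L_{\ua}$ be the direct image on $Coh_\alpha$ of the constant sheaf on the stack of filtrations of type $\ua$. The \emph{Schur algebra} is
\[
A_\alpha=\bigoplus_{\ua,\ub}\Ext^*(L_{\ua},L_{\ub})\simeq\bigoplus_{\ua,\ub}H_*(Z_{\ua,\ub}),
\]
where $Z_{\ua,\ub}$ is the Steinberg stack. The \emph{KLR algebra} $\mathcal R_\alpha$ is the part indexed by sequences of classes $(1,d)$ and $(0,1)$. When all classes have rank one, $L_{\ua}$ is Laumon's Eisenstein sheaf for the trivial local system \cite{Lau}. Over a finite field, the simple summands of these complexes give a canonical basis of the spherical Hall algebra of $X$. This is due to Schiffmann in genus at most one \cite{S1,S2} and to Yuan in general \cite{Y}. Thus $A_\alpha$ plays the role of the KLR algebra for the quantum loop algebra of $\mathfrak{sl}_2$, for the elliptic Hall algebra, and for their analogs in higher genus.

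The diagrammatic description has been missing. In rank zero, $A_\alpha$ was described by Maksimau and Minets \cite{MM}. For $\mathbb P^1$, the paper \cite{SY} finds topological generators and a PBW basis, modelled on those of Prze\'zdziecki for quivers \cite{P}, and names a diagrammatic presentation as a goal for future work. To our knowledge, no complete set of relations in positive rank was known for any curve. We give one for all curves.

\subsection{Main results}
The algebras $A_\alpha$ assemble into a monoidal category $\cS$, whose objects are the sequences $\ua$. It contains \emph{splits} $\sm$, \emph{merges} $\mm$, and \emph{coupons}, which are the classes in $H^*(Coh_\alpha)$. We consider four families of relations:
\begin{itemize}
\item[(R1)] splits are coassociative and merges are associative;
\item[(R2)] coupons multiply, and slide through splits and merges;
\item[(R3)] a split followed by a merge is a coupon, given by the cohomological Hall product;
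\item[(R4)] a merge followed by a split is a sum of diagrams in which both strands split and the two middle strands cross.
\end{itemize}
Relation (R4) is drawn in \eqref{eq:green}. It has the shape of Green's formula for Hall algebras \cite{G}. The power of $q$ in that formula is replaced by a cohomology class $\Theta_f$, given by the closed formula \eqref{eq:theta} in terms of Chern classes. In positive rank the sum is infinite. It converges because its terms factor through more and more unstable filtrations.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
For any smooth projective complex curve $X$, the category $\cS$ is the complete graded monoidal category generated by splits, merges and coupons, subject to \textup{(R1)--(R4)}.
\end{thmx}

No braid relation has to be imposed. The model for such a statement is the theory of webs: see \cite{CKM}, the merge-split presentation in \cite{BEEO}, and the affine versions \cite{SW,DKM}, which are close to the rank zero case. In those settings one can induct on the thickness of strands, and the relevant double cosets are finite in number. Neither is available here. We use instead the fact that subsheaves satisfy an ascending chain condition.

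Passing to vector bundles costs one more relation, of cyclotomic type. Let $\delta=(0,1)$.

\begin{thmx}[Theorem \ref{thm:bun}]\label{thmB}
Let $\alpha$ have positive rank. The Ext algebra of the restrictions of the complexes $L_{\ua}$ to $Bun_\alpha$ is the quotient of $A_\alpha$ by the closed ideal generated by the diagrams whose rightmost strand is labelled $\delta$.
\end{thmx}

For $X=\mathbb P^1$, every simple perverse sheaf on $Bun_\alpha$ occurs in some $L_{\ua}$ (see the introduction of \cite{SY}). Theorem \ref{thmB} then describes the Ext algebra of all of them.

\begin{corx}[Corollary \ref{cor:genus}]
The category $\cS$ and its quotient in Theorem \ref{thmB} depend only on the Frobenius algebra $H^*(X,\Q)$. In particular they depend only on the genus $g$, and $Sp_{2g}(\Q)$ acts on them.
\end{corx}

This may be compared with the local constancy of the Betti automorphic category over the moduli of curves \cite{FK}. Our presentation uses strands of all ranks. The KLR algebra is a corner of $A_\alpha$, Morita equivalent to it (Proposition \ref{prop:morita}); we do not give a separate presentation using only its strands.

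\subsection{Organization of paper}
Section \ref{sec:prelim} recalls the Schur category and makes the Hall product explicit. Section \ref{sec:web} defines the diagrammatic category and states the main theorem. In Section \ref{sec:grid} we construct a basis of $\cS$ and use it to verify (R4). In Section \ref{sec:complete} we show that the relations are complete. Section \ref{sec:appl} contains the proofs of Theorem \ref{thmB} and of the remaining statements.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects the facts on stacks of sheaves that we need.

\subsection{Tautological classes}
Let $X$ be a smooth connected projective curve over $\mathbb C$, of genus $g$. Cohomology $H^*$ and Borel--Moore homology $H_*$ have rational coefficients, and the Koszul sign rule is in force. Our quasi-compact stacks are quotient stacks. For a general stack, $H^k$ and $H_k$ are the inverse limits of the finite-dimensional groups attached to its quasi-compact opens, so the usual long exact sequences hold. Products and limits of graded spaces are taken degree by degree.

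The class of a sheaf $F$ is $[F]=(\operatorname{rank}F,\deg F)$. We order $\Z^2$ lexicographically, so that $\Gamma=\{\alpha\geq0\}$ is the set of classes of sheaves. The Euler form is
\[
\langle(r,d),(r',d')\rangle=(1-g)rr'+rd'-r'd .
\]
The stack $Coh_\alpha$ is smooth and irreducible, and we put $\HH_\alpha=H^*(Coh_\alpha)$. For $N\geq0$, let $U^N_\alpha\subset Coh_\alpha$ consist of the sheaves all of whose quotients have degree $\geq-N$. These substacks form an exhaustion by quasi-compact opens. A quotient of a sheaf in $U^N$ lies in $U^N$.

Let $\HH$ be the free supercommutative algebra on symbols $p_{k,\mu}$, linear in the homogeneous class $\mu\in H^*(X)$, of degree $2k-2+\deg\mu>0$. A $K$-theory class $E$ on $Y\times X$ defines a morphism $\HH\to H^*(Y)$, $f\mapsto f(E)$, by $p_{k,\mu}(E)=\int_Xch_k(E)\mu$. The generators are additive in $E$. We write $E_z$ for the twist of $E$ by a line bundle with first Chern class $z$. We have $Coh_\delta=X\times B\mathbb G_m$, so $\HH_\delta=H^*(X)[x]$.

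\begin{theorem}[Heinloth \cite{H}]\label{thm:heinloth}
The map $\HH\to\HH_\alpha$ is bijective if $\alpha$ has positive rank. It is surjective if $\alpha=n\delta$, and the direct sum map identifies $\HH_{n\delta}$ with $(\HH_\delta^{\otimes n})^{\mathfrak S_n}$.
\end{theorem}

In particular $\HH_\alpha$ is finite-dimensional in each degree. Hence, in any given degree, restriction to $U^N_\alpha$ is injective for $N\gg0$. For two families of sheaves $K,C$ we set
\[
e_z(K,C)=\sum_{i\geq0}c_i(\RHom(K,C))\,z^{\langle[K],[C]\rangle-i}.
\]
This series is invertible and multiplicative in each argument. It is expressed in tautological classes by the formula $ch\,\RHom(K,C)=\int_Xch(K)^\vee ch(C)\,td(X)$.

\subsection{The Schur category}
For a sequence $\ua=(\alpha_n,\dots,\alpha_1)$ in $\Gamma$ with sum $\alpha$, let $\tC_{\ua}$ be the smooth stack of filtrations $0=F_0\subseteq\dots\subseteq F_n=F$ with $[F_i/F_{i-1}]=\alpha_i$. Thus subsheaves are written on the right. There are a proper map $\pi:\tC_{\ua}\to Coh_\alpha$ and an iterated vector bundle stack $q:\tC_{\ua}\to\prod Coh_{\alpha_i}$. For $n=2$, the relative tangent complex of $\pi$ is $\RHom(F_1,F/F_1)$.

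Put $L_{\ua}=\pi_*\Q$ and $Z_{\ua,\ub}=\tC_{\ua}\times_{Coh_\alpha}\tC_{\ub}$. The \emph{Schur category} $\cS$ has the sequences $\ua$ as objects, and
\[
\cS(\ua,\ub)=\Ext^*(L_{\ua},L_{\ub})\simeq H_*(Z_{\ua,\ub}).
\]
Composition corresponds to convolution \cite[\S8.6]{CG}. The induction functor $\pi_*q^*(-\boxtimes-)$ makes $\cS$ monoidal, the tensor product of objects being concatenation. The morphism spaces are complete for the topology given by restriction to the $U^N_\alpha$, and both operations are continuous.

Pullback and Gysin pushforward along $\pi:\tC_{(\alpha,\beta)}\to Coh_{\alpha+\beta}$ define the \emph{split} and the \emph{merge}
\[
\sm:(\alpha+\beta)\to(\alpha,\beta),\qquad\mm:(\alpha,\beta)\to(\alpha+\beta),
\]
of degrees $0$ and $-2\langle\beta,\alpha\rangle$. A class in $\HH_\alpha$ is an endomorphism of $(\alpha)$, called a \emph{coupon}. The \emph{Hall product} of $f\in\HH_\alpha$ and $h\in\HH_\beta$ is $f*h=\pi_*q^*(f\otimes h)$.

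\subsection{Localization}
The following form of the localization formula is essentially that of Latyntsev \cite{La}. Let $Y$ be a smooth quasi-projective variety with a smooth map to $\prod_{k=1}^sCoh_{\gamma_k}$. Such maps detect all cohomology classes of the target, by the algebraic Borel construction. Let $F=\bigoplus F^k$ be the corresponding family, and let $T=\mathbb G_m^s$ act on $F^k$ with weight $t_k$. Denote by $Q_{\ua}\to Y$ the projective scheme of filtrations of $F$ of type $\ua$. A fixed filtration is a direct sum of filtrations of the $F^k$. So each component of $Q_{\ua}^T$ is the pullback to $Y$ of a product of stacks $\tC$, and is smooth.

\begin{lemma}\label{lem:loc}
The category $\cS$ acts continuously on the discrete spaces $H^*(Q_{\ua}^T)\otimes\Q(t_1,\dots,t_s)$. Splits act by pullback. Coupons act by multiplication, the $k$-th summand of each subquotient being twisted by $t_k$. The merge that forgets $H$ in $A\subseteq H\subseteq B$ acts by
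\begin{equation}\label{eq:loc}
\Psi\longmapsto\pi_*\Bigg(\frac{\Psi}{\prod_{k\neq k'}e_{t_{k'}-t_k}(H^k/A^k,B^{k'}/H^{k'})}\Bigg),
\end{equation}
where $\pi_*$ is the Gysin map between the fixed loci.
\end{lemma}

\begin{proof}
Pull back along $[Y/T]\to Coh_\alpha$. By proper base change, $\cS$ acts on the spaces $H^*_T(Q_{\ua})$. The action is continuous because $Y$ is quasi-compact. The localization theorem identifies $H^*_T(Q_{\ua})\otimes\Q(t)$ with $H^*(Q^T_{\ua})\otimes\Q(t)$, and the claims on splits and coupons are clear. Over a fixed component of the target, a merge is integration against the virtual class of the relative Quot scheme of $B/A$, whose virtual tangent complex is $\RHom(H/A,B/H)$. The fixed part of this complex gives the fundamental class of the smooth fixed locus. The moving part has the denominator of \eqref{eq:loc} as its Euler class. The formula now follows from virtual localization \cite{GP}.
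\end{proof}

\subsection{The Hall product}
Since the Hall product enters our relations, we explain how to compute it; see also \cite{La}, and \cite{MM,JL} for torsion sheaves. Let $\cO_\xi$, $\xi\in X$, be the family of skyscraper sheaves. Its Chern character is $\Delta-\Delta^2/2$, where $\Delta$ is the class of the diagonal. We write $[x^k]$ for the coefficient of $x^k$ in a series.

\begin{proposition}\label{prop:hall}
For $\phi\in\HH_\delta$ and $f\in\HH$ we have
\begin{equation}\label{eq:res}
\phi*f=\int_X[x^{-1}]\,\frac{\phi\,f(F-(\cO_\xi)_x)}{e_x(F,\cO_\xi)},\qquad
f*\phi=-\int_X[x^{-1}]\,\frac{f(F-(\cO_\xi)_x)\,\phi}{e_{-x}(\cO_\xi,F)} .
\end{equation}
All Hall products are determined by \eqref{eq:loc} and \eqref{eq:res}.
\end{proposition}

\begin{proof}
The two stacks of filtrations are the projectivizations, over $Coh\times X$, of the complexes $\RHom(F,\cO_\xi)$ and $\RHom(\cO_\xi,F)$. They have the expected dimension, and their hyperplane classes are $x$ and $-x$. So \eqref{eq:res} is the pushforward formula for the projectivization of a two-term complex.

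The map $\tC_{(\delta,\dots,\delta)}\to Coh_{n\delta}$ has degree $n!$. Hence a class in $\HH_{n\delta}$ is $1/n!$ times the Hall product of its image in $\HH_\delta^{\otimes n}$. By associativity, \eqref{eq:res} determines every product with a torsion factor, and so every product of total rank at most one.

In higher rank, write the total class as a sum of classes $\gamma_k$ of rank one. The map $\HH_{\sum\gamma_k}\to\bigotimes\HH_{\gamma_k}$ is injective by Theorem \ref{thm:heinloth}. Formula \eqref{eq:loc}, with $A=0$ and $B=F$, expresses the image of $f*h$ through products of total rank one.
\end{proof}

\section{The web category of a curve}\label{sec:web}

We now define a category by generators and relations and state the main theorem.

\subsection{Generators and elementary relations}
Consider the graded strict monoidal category with generating objects $\alpha\in\Gamma$ and generating morphisms $\sm$, $\mm$ and $f\in\HH_\alpha$, with the degrees given above. The object $0$ is the unit, and a split or merge with a leg labelled $0$ is an identity. We impose:
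\begin{itemize}
\item[(R1)] $\mm(\mm\otimes1)=\mm(1\otimes\mm)$ and $(\sm\otimes1)\sm=(1\otimes\sm)\sm$.
\item[(R2)] Coupons define a unital algebra morphism $\HH_\alpha\to\operatorname{End}(\alpha)$. For each generator $p$ of $\HH$,
\[
p\,\mm=\mm\,(p\otimes1+1\otimes p),\qquad\sm\,p=(p\otimes1+1\otimes p)\,\sm .
\]
\item[(R3)] $\mm\,(f\otimes h)\,\sm=f*h$.
\end{itemize}
These hold in $\cS$, by functoriality of pullback and pushforward, additivity of the Chern character, and the projection formula.

It is convenient to label the regions of a diagram rather than its strands. An object is a chain $0\leq\alpha_1\leq\alpha_1+\alpha_2\leq\cdots$ of partial sums, with repetitions allowed. We call the members of the chain \emph{faces} and denote them by capital letters, as if they were subsheaves. The strand between adjacent faces $A\leq B$ is denoted by $B/A$. A split \emph{inserts} a face and a merge \emph{deletes} one. For a generator $p$, let $p(A)$ be the sum of the coupons $p$ on all strands to the right of $A$. The relations give the following moves.
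\begin{itemize}
\item[(a)] Two insertions commute, and so do two deletions. An insertion and a deletion commute if a third face separates the two faces concerned.
\item[(b)] The coupon $p(A)$ can be moved to any height at which $A$ is present.
\item[(c)] A face that is inserted and then immediately deleted can be \emph{erased}, together with its coupons, at the cost of a coupon on the remaining strand.
\end{itemize}
By (b), it makes sense to multiply a diagram by $f(E)$, for any $f\in\HH$ and any integral combination $E$ of its faces. We refer to linear combinations of products of such factors as \emph{arbitrary coupons}.

Given $A\leq S,S'\leq B$, let $\sX(A;S,S';B)$ be the diagram that deletes $S$ and then inserts $S'$. Given moreover $A\leq K\leq S,S'\leq M\leq B$, let $\sE(K,M)$ be the diagram that inserts $K$ and $M$, applies $\sX(K;S,S';M)$, and deletes $K$ and $M$. We call $\sE(K,M)$ \emph{balanced} if $[K]+[M]=[S]+[S']$. In that case $\sX(K;S,S';M)$ is the elementary crossing of \cite[\S4.1]{SY}.

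\subsection{The Green relation}
Consider families $a=(a_{\kappa,\nu})_{\kappa,\nu\in\Gamma}$, where $a_{\kappa,\nu}(K,C)$ lies in $\prod_jH^j(Coh_\kappa\times Coh_\nu)[z^{\pm1}]$. Define an operator $\sR$ on them by
\begin{equation}\label{eq:R}
(\sR a)_{\kappa,\nu}=\sum_{0<\eta\leq\kappa,\nu}(\pi\times\pi)_*\left(\frac{a_{\kappa-\eta,\nu-\eta}(K_0,C/J)}{e_z(K/K_0,J)}\right).
\end{equation}
The pushforward is from the stack of pairs $(K_0\subseteq K,\ J\subseteq C)$ with $[K/K_0]=[J]=\eta$. Thus it is the tensor product of two Hall products. For $f\in\HH$, put
\begin{equation}\label{eq:theta}
\Theta_f=[z^0]\ \sum_{k\geq0}(-\sR)^k\left(\frac{f(C_z-K)}{e_z(K,C)}\right).
\end{equation}

\begin{lemma}\label{lem:nilp}
For fixed $\kappa,\nu$ and in a fixed cohomological degree, only finitely many terms of $\sum_k(-\sR)^ka$ are nonzero, and they range over a set independent of $a$.
\end{lemma}

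\begin{proof}
The terms are indexed by chains $\kappa>\kappa_1>\dots>\kappa_k\geq0$. Such a term is supported where $K$ has subsheaves of the classes $\kappa_i$ and $C$ has quotients of the classes $\nu-\kappa+\kappa_i$. Over $U^N_\kappa\times U^N_\nu$, the first condition bounds $\deg\kappa_i$ from above and the second bounds it from below. This leaves finitely many chains. Now take $N$ so large that restriction is injective in the given degree.
\end{proof}

For homogeneous $f$, the component $\Theta_f^{\kappa,\nu}\in\HH_\kappa\otimes\HH_\nu$ has degree $\deg f-2\langle\kappa,\nu\rangle$. It is a finite sum of iterated Hall products. Our last relation is the following, for all $f\in\HH$:
\begin{equation}\label{eq:green}\tag{R4}
\begin{tikzpicture}[thick,scale=.5,font=\footnotesize,baseline=(current bounding box.center)]
\draw (0,4)--(1,2.6)--(2,4); \draw (1,2.6)--(1,1.4); \draw (0,0)--(1,1.4)--(2,0);
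\node at (1,3.7){$S$}; \node at (1,.3){$S'$}; \node at (.1,2){$B$}; \node at (1.9,2){$A$};
\end{tikzpicture}
f(B-S-S'+A)\ =\ \sum_{K,M}
\begin{tikzpicture}[thick,scale=.5,font=\footnotesize,baseline=(current bounding box.center)]
\draw (0,4)--(0,0); \draw (4,4)--(4,0);
\draw (0,3.4)--(2,2.4)--(4,3.4); \draw (2,2.4)--(2,1.6); \draw (0,.6)--(2,1.6)--(4,.6);
\node at (2,3.5){$S$}; \node at (2,.5){$S'$}; \node at (1,2){$M$}; \node at (3,2){$K$};
\node at (-.7,2){$B$}; \node at (4.7,2){$A$};
\fill (0,2) circle (.15); \fill (4,2) circle (.15);
\end{tikzpicture}
\Theta_f(K/A,B/M).
\end{equation}
Diagrams are read from top to bottom. The left side is $\sX(A;S,S';B)$. The sum runs over all balanced $\sE(K,M)$, and $\Theta_f$ is placed on the two marked strands. The relation is homogeneous.

To make sense of the sum, let $\cI_N$ be the ideal of morphisms that factor through objects $\ug\otimes\ug'$ in which the sum of $\ug$ has degree $<-N$. Modulo $\cI_N$, all faces in a nonzero diagram of total class $\alpha$ have degree at most $\deg\alpha+N$. Since $[K]+[M]$ is fixed, \eqref{eq:green} becomes a finite sum.

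\begin{definition}
Let $\cW_N$ be the quotient of the category defined by (R1)--(R3) by $\cI_N$ and by the relations \eqref{eq:green}, imposed in every position. The \emph{web category} of $X$ is $\cW=\varprojlim_N\cW_N$.
\end{definition}

Tensoring with a fixed object maps $\cI_{N'}$ into $\cI_N$ for $N'\gg N$, so $\cW$ is monoidal.

\begin{example}\label{ex}
(1) Since $(\sR a)_{0,\nu}=0$, we have $\Theta^{0,\nu}_f=f(C)$. So the term of \eqref{eq:green} with $[K]=[A]$, if there is one, carries the coupon $f(B/M)$.

(2) Let $p$ be a generator, viewed in $\HH_\delta$, and let $x,y$ be the variables of $K,C\in Coh_\delta$. Then $e_z(K,C)^{-1}=1+\Delta/(z+y-x)$, and
\[
\Theta_p^{\delta,\delta}=p(y)-p(x)+\Delta\,\frac{p(y)-p(x)}{y-x}.
\]
For $\tau=\sm\mm-1\in\operatorname{End}(\delta,\delta)$, relation \eqref{eq:green} becomes the affine wreath product relation $\tau\,p(y)-p(x)\,\tau=\Delta\,(p(y)-p(x))/(y-x)$ of \cite{MM}.

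(3) Let $X=\mathbb P^1$, let $u=p_{1,\omega}$ with $\omega$ the class of a point, and let $\kappa$ have rank one. Then $\Theta_u^{\kappa,\kappa}$ is a scalar, which we compute at $K=C$ a line bundle. Only $\eta=\kappa$ can occur in \eqref{eq:R}, and it contributes $u(0)=0$. Hence $\Theta_u^{\kappa,\kappa}=[z^0](z/z)=1$. On two strands of the same rank one class, \eqref{eq:green} is therefore the nil-Hecke relation: the left side is a commutator of $u$ with the crossing, and the right side is the identity followed by infinitely many corrections.
\end{example}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Sending each generator to the morphism of the same name defines an isomorphism of graded monoidal categories $\cW\to\cS$, which is a homeomorphism on the morphism spaces in each degree.
\end{theorem}

The proof occupies the next two sections.

\section{Grid bases and the Green relation}\label{sec:grid}

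The aim of this section is to prove that \eqref{eq:green} holds in $\cS$. The tool is a variant of the PBW theorem of \cite[\S4]{SY}, with different diagrams and with infinite sums allowed.

\subsection{Grid diagrams}
Let $\ua,\ub$ have lengths $n,l$ and the same sum $\alpha$. Let $W$ be the set of $n\times l$ matrices $w$ over $\Gamma$ with row sums $\alpha_i$ and column sums $\beta_j$, and put $\HH_w=\bigotimes\HH_{w_{ij}}$. For $w\in W$, introduce faces
\[
[G_{ij}]=\sum_{a\leq i,\ b\leq j}w_{ab},\qquad[M_{ij}]=[G_{ij}]-w_{ij}.
\]
The chain $(G_{il})_i$ is the object $\ua$, and the chain $(G_{nj})_j$ is $\ub$. We pass from the first to the second as follows. For $j=l,\dots,1$, and within each $j$ for $i=1,\dots,n$, replace $G_{i-1,j}$ by $G_{i,j-1}$ between $G_{i-1,j-1}$ and $G_{ij}$, using the balanced diagram $\sE(G_{i-1,j-1},M_{ij})$. Given $c\in\HH_w$, place its $(i,j)$ factor on the strand $G_{ij}/M_{ij}$. We call the result the \emph{grid diagram} $\mathbf b_w(c)$.

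For each $N$, all but finitely many $w$ give diagrams in $\cI_N$. Indeed,
\begin{equation}\label{eq:grid}
[G_{i-1,j-1}]=[G_{i-1,j}]+[G_{i,j-1}]-[M_{ij}],
\end{equation}
so an upper bound on the degrees of all faces gives a lower bound by descending induction. The objects defining $\cI_N$ give complexes that vanish on $U^N$. Hence any sum $\sum_w\mathbf b_w(c_w)$ converges in $\cS$.

\begin{proposition}\label{prop:basis}
The map $\prod_{w\in W}\HH_w\to\cS(\ua,\ub)$, $(c_w)\mapsto\sum_w\mathbf b_w(c_w)$, is bijective.
\end{proposition}

\begin{proof}
Write $Z=Z_{\ua,\ub}$. To a point $(F_\bullet,F'_\bullet)$ of $Z$ attach the sheaves
\[
\gr_{ij}=(F_i\cap F'_j)/(F_{i-1}\cap F'_j+F_i\cap F'_{j-1}).
\]
The locus $Z(w)$ where they have classes $w_{ij}$ is an iterated vector bundle stack over $\prod Coh_{w_{ij}}$, of dimension $-\sum_{a\leq i,\,j\leq b}\langle w_{ib},w_{aj}\rangle$; see \cite[\S2.3.1]{SY}, where this is stated for any curve.

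Let $\widetilde Z_w$ be the stack of fillings of the faces $G_{ij},M_{ij}$ by nested subsheaves of the prescribed classes. It is proper over $Z$, and it is an iterated fibre product of smooth stacks over smooth stacks. By the definition of convolution, $\mathbf b_w(c)$ is the pushforward of $c\cap[\widetilde Z_w]^{vir}$, where $[\widetilde Z_w]^{vir}$ is the refined intersection class. Adding up the relative dimensions of the insertions, we find that this class has dimension
\begin{equation}\label{eq:vdim}
\dim\tC_{\ua}+\sum_{a\leq i,\ b<j}\langle w_{ib},w_{aj}\rangle=\dim Z(w).
\end{equation}

Number the positions in the order $(n,l),(n,l-1),\dots,(n,1),(n-1,l),\dots,(1,1)$, and write $\gr_k$, $w_k$ accordingly. For $\ug=(\gamma_1,\dots,\gamma_k)$ and $\uN=(N_1,\dots,N_k)$, let $Z(\ug,\uN)\subset Z$ be the locus where $\gr_h\in U^{N_h}_{\gamma_h}$ for all $h\leq k$.

\emph{Step 1: these loci are locally closed.} Let $(i,j)$ be the $(k+1)$-st position. There is an exact sequence
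\[
0\to F_{i-1}\cap F'_{j-1}\to(F_{i-1}\cap F'_j)\oplus(F_i\cap F'_{j-1})\to F_i\cap F'_j\to\gr_{ij}\to0 .
\]
Each of the three middle intersections is a member of $F_\bullet$ or $F'_\bullet$, or is the left term of this sequence at an earlier position. By induction on $k$, they form flat families on the reduced stack $Z(\ug,\uN)$, with classes determined by $\ug$. So $\gr_{k+1}$ is the fibre of a coherent sheaf. Its class is therefore upper semicontinuous, and the condition $\gr_{k+1}\in U^N$ is open by the properness of Quot schemes. Where this class is constant, the cokernel is flat, hence so is the kernel. This continues the induction.

\emph{Step 2: the support of $\mathbf b_w$.} Suppose that $w$ begins with $\ug$. On $\widetilde Z_w$ we have $G_{ab}\subseteq F_a\cap F'_b$. Over $Z(\ug,\uN)$, equality holds for $(a,b)=(i,j)$, $(i-1,j)$ and $(i,j-1)$, because the classes agree by \eqref{eq:grid}. Consequently
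\begin{equation}\label{eq:quot}
G_{ij}/M_{ij}\ \text{is a quotient of}\ \gr_{k+1}.
\end{equation}
So $[\gr_{k+1}]\geq w_{k+1}$, and the two sheaves coincide when equality holds. By induction, the preimage of $Z(\ug,\uN)$ is open in $\widetilde Z_w$, and on it the first $k$ of the sheaves $G_{ab}/M_{ab}$ are $\gr_1,\dots,\gr_k$. We may thus use coupons defined only on the $U^{N_h}$. This gives a map
\[
\Phi_{\ug,\uN}:\prod_{w\text{ beginning with }\ug}\ \bigotimes_{h\leq k}H^*(U^{N_h}_{\gamma_h})\otimes\bigotimes_{h>k}\HH_{w_h}\longrightarrow H_*(Z(\ug,\uN)).
\]
We show that it is bijective by descending induction on $k$. The case $k=0$ is the proposition.

\emph{Step 3: $k=nl$.} Over $Z(w)$ all faces are forced, so $\widetilde Z_w\to Z$ is bijective there. By \eqref{eq:vdim} the intersection is proper, so the virtual class gives a positive multiple of $[Z(w)]$ \cite[Prop.~7.1]{F}. The claim follows, since $Z(\ug,\uN)$ is an iterated vector bundle stack over $\prod U^{N_h}_{\gamma_h}$.

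\emph{Step 4: from $k+1$ to $k$.} Let $V_N\subset Z(\ug,\uN)$ be the open substack where $\gr_{k+1}\in U^N$. It is the union of the strata $Z((\ug,\gamma),(\uN,N))$. The index $\gamma$ runs through $\{\gamma\in\Gamma:\deg\gamma\geq-N\}$, which is \emph{well-ordered}. By Step 1, initial segments of this set give open substacks.

By \eqref{eq:quot}, the restriction of $\Phi_{\ug,\uN}$ to $V_N$ is induced by a map $\Phi_N$ defined on the product over $\gamma$ of the sources of the maps $\Phi_{(\ug,\gamma),(\uN,N)}$. The factor indexed by $\gamma$ lands in the homology of the closed union of the strata $\geq\gamma$. It restricts to $\Phi_{(\ug,\gamma),(\uN,N)}$ on the stratum $\gamma$.

We claim that $\Phi_N$ is bijective over every initial segment, and argue by transfinite induction. When a stratum is added, the homology of the previous open substack is in the image of $\Phi_N$, so it lifts. The long exact sequence therefore breaks into short exact sequences, and the five lemma applies. At a limit step, both sides are inverse limits. Thus $\Phi_N$ is bijective. Finally let $N\to\infty$, using $\HH_\gamma=\varprojlim H^*(U^N_\gamma)$.
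\end{proof}

\subsection{Proof of the Green relation}

\begin{proposition}\label{prop:green}
Relation \eqref{eq:green} holds in $\cS$.
\end{proposition}

\begin{proof}
Since the tensor product is continuous, we may take $A=0$ and $B=F$. For $n=l=2$, a grid diagram is a balanced $\sE(K,M)$ with a coupon $c(K,S/K,S'/K,F/M)$. By Proposition \ref{prop:basis}, there are unique $c_w\in\HH_w$ such that
\begin{equation}\label{eq:exp}
\sX(0;S,S';F)\,f(F-S-S')=\sum_w\mathbf b_w(c_w).
\end{equation}
We must show that $c_w=\Theta_f(K,F/M)$.

Fix $w'\in W$. Apply Lemma \ref{lem:loc} to $F=K'\oplus I\oplus I'\oplus C'$, where the summands have classes $w'_{11},w'_{12},w'_{21},w'_{22}$. Let both sides of \eqref{eq:exp} act on the unit class of the fixed component $S=K'\oplus I$, and restrict the result to the fixed component $S'=K'\oplus I'$. Both components are isomorphic to $Y$. Suppress the weights from the notation, and put
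\[
\varepsilon=e(K',I')\,e(I,I')\,e(I,C').
\]
The left side gives $f(C'-K')/\varepsilon\,e(K',C')$.

On the right side, a fixed filling has $K\subseteq K'$ and $M=K'\oplus I\oplus I'\oplus J$ with $J\subseteq C'$. Put $J'=K'/K$. Balancing means that $[J']=[J]$. By \eqref{eq:loc}, the deletions of $S$, $K$ and $M$ contribute the denominators
\[
e(J'\oplus I,\,I'\oplus J),\qquad e(K,I'),\qquad e(I,C'/J).
\]
Their product is $\varepsilon\,e(J',J)$. The deletions of $K$ and $M$ also integrate over $K\subseteq K'$ and $J\subseteq C'$.

The factor $\varepsilon$ is pulled back from $Y$ and is invertible, so we cancel it. After that, the only denominators are powers of the difference between the weights of $C'$ and $K'$. We may therefore give $C'$ the weight $z$ and the other summands the weight $0$. As $Y$ is arbitrary, we obtain
\begin{equation}\label{eq:tri}
\frac{f(C'_z-K')}{e_z(K',C')}=\sum_{\eta\geq0}(\pi\times\pi)_*\left(\frac{c_w(K,\,J'+I,\,J'+I',\,(C'/J)_z)}{e_z(J',J)}\right)
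\end{equation}
on $\prod Coh_{w'_{ij}}$, where $\eta=[J]$ and $w_{11}=w'_{11}-\eta$.

Put $c^z=c(K,I,I',C_z)$. The right side of \eqref{eq:tri} is $(1+\sR)c^z$, where $\sR$ is extended to families depending also on $I,I'$ by the displayed formula. Lemma \ref{lem:nilp} applies to this extension with the same proof, so $1+\sR$ has the inverse $\sum_k(-\sR)^k$. The left side of \eqref{eq:tri} does not depend on $I,I'$, and on such families the extension is the operator \eqref{eq:R}. Hence $c=[z^0]c^z=\Theta_f$.
\end{proof}

Thus the generators define functors from $\cW_N$ to the Ext category of the $L_{\ua}|_{U^N}$. In the limit we obtain a continuous monoidal functor $\cW\to\cS$.

\section{Completeness of the relations}\label{sec:complete}

In this section we show that grid diagrams span $\cW_N$, and we deduce Theorem \ref{thm:main}. Fix $N$ and a total class $\alpha$. A face in a nonzero diagram of $\cW_N$ has bounded rank and has degree at most $\deg\alpha+N$. Therefore:
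\begin{equation}\label{eq:acc}
\text{\emph{there is no infinite increasing sequence of classes of such faces.}}
\end{equation}

\subsection{The square switch}
Fix faces $A\leq S,S'\leq B$ inside a larger diagram. The next lemma trades a face above $S$ and $S'$ for a face below them.

\begin{lemma}\label{lem:switch}
In $\cW_N$, a diagram $\sE(K,M)$ with arbitrary coupons is a linear combination of diagrams $\sE(K',B)$ with arbitrary coupons, where $[K']\geq[K]$.
\end{lemma}

\begin{proof}
By \eqref{eq:acc} we may assume the lemma for all classes larger than $[K]$. Write $\equiv$ for equality modulo the diagrams $\sE(K',M')$ with $[K']>[K]$ and arbitrary coupons. We may assume that the coupon is $f(M-S-S'+K)\,h$, where $h$ does not involve $M$.

Apply \eqref{eq:green} to the inner diagram $\sX(K;S,S';M)$. Each term has new faces $K\leq K'\leq S,S'\leq M'\leq M$. By (a), the insertions of $K$ and $M$ can be moved next to their deletions, and by (c) both faces can then be erased. The terms with $[K']>[K]$ are $\equiv0$. If there is a term with $[K']=[K]$, it becomes $\sE(K,M')\,f'(B/M')\,h$ for some $f'\in\HH$, with $\sE(K,M')$ balanced.

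Now apply \eqref{eq:green} to $\sX(K;S,S';B)$ with the coupon $f'$. By Example \ref{ex}(1), and erasing $K$ in the other terms, we get
\[
\sE(K,B)\,f'(B-S-S'+K)\,h\equiv\sE(K,M')\,f'(B/M')\,h .
\]
This proves the lemma.
\end{proof}

\subsection{Ladders}
Write $\ub=(\beta)\otimes\ub'$, and let $0=F_0\leq\dots\leq F_n$ be the faces of $\ua$. Let $G=(0=G_0\leq\dots\leq G_n)$ be a chain with $G_i\leq F_i$ and $[G_n]=\alpha-\beta$. The \emph{ladder} $\sD_G$ applies $\sX(G_{i-1};F_{i-1},G_i;F_i)$ for $i=1,\dots,n$ in turn. Its target is the chain $G_0\leq\dots\leq G_n\leq F_n$.

Let $\mathcal P_G\subset\cW_N(\ua,\ub)$ be the span of the diagrams $(1_\beta\otimes\phi)\circ\sD_G$ with arbitrary coupons, where $\phi$ is any diagram from $G$ to $\ub'$. Note that each face of such a diagram is one of the $F_i$ or is a face of $\phi$.

\begin{lemma}\label{lem:ladder}
We have $\cW_N(\ua,\ub)=\sum_G\mathcal P_G$.
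\end{lemma}

\begin{proof}
The identity of $\ub$ is a ladder: take $G_i=F_i$ for $i<n$ and $G_n=F_{n-1}$. So it suffices to show that the sum, as $\ua$ varies, is stable under precomposition with generators. For coupons this is clear.

Precompose with the deletion of a face $H$, where $F_{i-1}\leq H\leq F_i$. By (a), this deletion can be postponed until just after that of $F_{i-1}$. The result is the ladder in which $G_{i-1}$ is repeated, the second copy lying under $H$.

Precompose with the insertion of $F_i$, where $0<i<n$. It can be postponed until just before the $i$-th step. We then see the sequence
\[
\text{insert }F_i,\quad\text{delete }F_{i-1},\quad\text{insert }G_i,\quad\text{delete }F_i .
\]
This is $\sE(G_{i-1},F_i)$, for the faces $G_{i-1}\leq F_{i-1},G_i\leq F_{i+1}$. By Lemma \ref{lem:switch}, we may replace it by diagrams $\sE(K,F_{i+1})$. Including the neighbouring operations, we get the sequence
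\[
\text{insert }G_{i-1},\quad\text{insert }K,\quad\text{delete }F_{i-1},\quad\text{insert }G_i,\quad\text{delete }K,\quad\text{insert }G_{i+1}.
\]
By (a), it is equal to
\[
\text{insert }K,\quad\text{delete }F_{i-1},\quad\text{insert }G_{i+1},\quad\text{insert }G_{i-1},\quad\text{insert }G_i,\quad\text{delete }K .
\]
(If $i=1$, then $K=G_0=0$ and the operations on these faces are trivial.) The last three operations take place to the right of $G_{i+1}$. They commute with the rest of the ladder and can be absorbed into $\phi$. What remains is the ladder of the chain $(\dots,G_{i-2},K,G_{i+1},\dots)$.
\end{proof}

Replace each step of $\sD_G$ by the balanced diagram $\sE(G_{i-1},M_i)$, with a coupon $c_i$ on $F_i/M_i$. Denote the result by $\widetilde{\sD}_G(c)$, and set it equal to zero if $[M_i]>[F_i]$ for some $i$. This is one column of a grid diagram.

\begin{lemma}\label{lem:column}
The space $\cW_N(\ua,\ub)$ is spanned by the diagrams $(1_\beta\otimes\phi)\circ\widetilde{\sD}_G(c)$.
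\end{lemma}

\begin{proof}
Order the chains $G$ componentwise. By \eqref{eq:acc} and Lemma \ref{lem:ladder}, it suffices to show that these diagrams span $\mathcal P_G$ modulo $\sum_{G'>G}\mathcal P_{G'}$.

Put $C_i=F_i-F_{i-1}-G_i+G_{i-1}$, so that $F_i=G_i+C_1+\dots+C_i$. Coupons on the $G_i$ can be absorbed into $\phi$. We may therefore assume that the coupon of the ladder is $\prod_if_i(C_i)$. Apply \eqref{eq:green} to every step. By Example \ref{ex}(1), the term with $[K_i]=[G_{i-1}]$ for all $i$ is $\widetilde{\sD}_G(f)$.

In any other term, the $i$-th step is some $\sE(K_i,M_i)$, and $[K_i]>[G_{i-1}]$ for at least one $i$. By Lemma \ref{lem:switch} we may replace these steps by diagrams $\sE(K_i,F_i)$, possibly increasing the $K_i$. The $i$-th step now reads
\[
\text{insert }K_i,\quad\text{delete }F_{i-1},\quad\text{insert }G_i,\quad\text{delete }K_i .
\]
For $i<n$, move (a) allows us to insert $K_{i+1}$ before the last two of these operations. They then take place to the right of $K_{i+1}$, so they can be postponed until after the ladder. We are left with the ladder of the chain $G'=(K_1,\dots,K_n,G_n)$, followed by operations to the right of $G_n$. Here $K_1=0$ and $G'>G$, so the term lies in $\mathcal P_{G'}$.
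\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We claim that grid diagrams span $\cW_N(\ua,\ub)$ for every $N$, and argue by induction on the length of $\ub$. For length zero there is nothing to prove. In Lemma \ref{lem:column}, the induction hypothesis lets us take $\phi$ to be a grid diagram modulo $\cI_{N'}$, for any $N'$. Choose $N'$ so that $1_\beta\otimes\cI_{N'}\subset\cI_N$. Then $(1_\beta\otimes\phi)\circ\widetilde{\sD}_G(c)$ is a grid diagram, which proves the claim.

Now fix a degree and consider the continuous maps
\[
\prod_w\HH_w\longrightarrow\cW(\ua,\ub)\longrightarrow\cS(\ua,\ub).
\]
The source is a product of finite-dimensional spaces, hence is linearly compact. It surjects onto each $\cW_N(\ua,\ub)$, and therefore onto their limit. The composite is bijective by Proposition \ref{prop:basis}. So both maps are bijective. Finally, a continuous bijection of linearly compact spaces is a homeomorphism. \qed

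\section{Eisenstein sheaves on the stack of bundles}\label{sec:appl}

We conclude with the restriction to vector bundles and with two complements.

\subsection{The cyclotomic relation}
Fix $\alpha$ of positive rank, and let $\mathcal J$ be the closed ideal of $\cW\simeq\cS$ generated by the identities of the objects $\ug\otimes(\delta)$. It contains the identity of $\ug\otimes(n\delta)$ for all $n>0$, because $n!$ times the identity of $(n\delta)$ factors through $(\delta,\dots,\delta)$.

\begin{theorem}\label{thm:bun}
For all $\ua,\ub$ with sum $\alpha$, restriction induces an isomorphism
\[
\cW(\ua,\ub)/\mathcal J\ \xrightarrow{\ \sim\ }\ \Ext^*\big(L_{\ua}|_{Bun_\alpha},L_{\ub}|_{Bun_\alpha}\big).
\]
\end{theorem}

Let $Y_n\subset Coh_\alpha$ be the locus of sheaves $V\oplus T$, with $V$ locally free and $T$ torsion of length $n$. The union $Y_{\leq n}$ is open and $Y_0=Bun_\alpha$. The embedding $i:Y_n\to Y_{\leq n}$ is closed, with normal bundle $\Ext^1(T,V)$. It is the restriction to $Y_{\leq n}$ of $\pi:\tC_{(\alpha-n\delta,n\delta)}\to Coh_\alpha$. The map $q:Y_n\to Bun_{\alpha-n\delta}\times Coh_{n\delta}$ is the classifying stack of the vector bundle $\Hom(V,T)$, so $q^*$ is an equivalence of derived categories.

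\begin{lemma}\label{lem:split}
The complexes $i^*L_{\ua}$ and $i^!L_{\ua}$ are finite direct sums of shifts of complexes $q^*(L_{\ug}|_{Bun}\boxtimes L_{\underline\tau})$, where $\underline\tau$ has sum $n\delta$.
\end{lemma}

\begin{proof}
We follow Lusztig's argument for the restriction functor \cite[\S4]{Lu}. Stratify the filtrations $F_\bullet$ of $V\oplus T$ by the lengths of the sheaves $T_k=F_k\cap T$, and let $V_k$ be the image of $F_k$ in $V$. Given $V_\bullet$ and $T_\bullet$, the filtration $F_\bullet$ amounts to a compatible system of maps $V_k\to T/T_k$. Since each $V_k$ is locally free, these systems form a vector bundle. Hence $i^*L_{\ua}$ is an iterated extension of finitely many complexes $q^*(L_{\ug}|_{Bun}\boxtimes L_{\underline\tau})[-2d](-d)$. All of them are pure of weight zero, so the connecting morphisms vanish. The statement for $i^!$ follows by Verdier duality.
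\end{proof}

\begin{lemma}\label{lem:full}
For each $n\geq0$, the restriction $\cS(\ua,\ub)\to\Ext^*_{Y_{\leq n}}(L_{\ua},L_{\ub})$ is surjective.
\end{lemma}

\begin{proof}
We use the Euler class argument of Atiyah and Bott \cite{AB}. It suffices to prove that restriction from $Y_{\leq n}$ to $Y_{\leq n-1}$ is surjective for $n\geq1$. By the long exact sequence, this amounts to the injectivity of
\[
i_*:H_*(Z_{\ua,\ub}|_{Y_n})\to H_*(Z_{\ua,\ub}|_{Y_{\leq n}}).
\]
The composite of $i_*$ with the Gysin pullback is multiplication by the Euler class $e$ of $\Ext^1(T,V)$. So we need only show that $e$ acts injectively on $H_*(Z_{\ua,\ub}|_{Y_n})\simeq\Ext^*(i^*L_{\ua},i^!L_{\ub})$.

We may check this over a quasi-compact open $U\subset Bun_{\alpha-n\delta}$. By Lemma \ref{lem:split}, the module is then a sum of spaces $\Ext^*_U(L_{\ug},L_{\ug'})\otimes\cS(\underline\tau,\underline\tau')$. Looking at the component of lowest degree in the first factor, we may replace $e$ by its value $e_0\in\HH_{n\delta}$ at a fixed bundle $V$. In $\HH_\delta^{\otimes n}$, the class $e_0$ is $\pm\prod_kx_k^{\operatorname{rank}V}$ plus a nilpotent element, so it is not a zero divisor. By Proposition \ref{prop:basis} and its proof, the stratification by the $Z(w)$ gives a finite filtration of the $\HH_{n\delta}$-module $\cS(\underline\tau,\underline\tau')$ with quotients $\HH_w\subset\HH_\delta^{\otimes n}$. Hence $e_0$ acts injectively on it.
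\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bun}]
Restriction to $Y_0$ is surjective by Lemma \ref{lem:full}, and it clearly kills $\mathcal J$. Suppose that $a\in\cS(\ua,\ub)$ vanishes on $Y_{\leq n-1}$ for some $n\geq1$. On $Y_{\leq n}$, it then factors through $i_*i^*L_{\ua}$. By Lemma \ref{lem:split}, this complex is the restriction of a finite sum of shifts of complexes $L_{\ug\otimes\underline\tau}$, where $\underline\tau$ has sum $n\delta$. By Lemma \ref{lem:full}, both factors extend to $Coh_\alpha$. Their composite is an element $a_n\in\mathcal J$ such that $a-a_n$ vanishes on $Y_{\leq n}$.

Starting from $n=1$ and iterating, we write any element of the kernel as a sum $\sum_{n\geq1}a_n$. This sum converges because each $U^N_\alpha$ lies in some $Y_{\leq n}$. As $\mathcal J$ is closed, it contains the sum.
\end{proof}

\subsection{Dependence on the curve}

\begin{corollary}\label{cor:genus}
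Any isomorphism of graded algebras $H^*(X)\to H^*(X')$ that preserves the integral induces an isomorphism between the Schur categories of $X$ and $X'$, compatible with composition of isomorphisms. The same holds for the Ext algebras of Theorem \ref{thm:bun}.
\end{corollary}

\begin{proof}
The rings $\HH_\alpha$, the series $e_z$ and the formulas of Proposition \ref{prop:hall} involve only the algebra $H^*(X)$, its integral, the class $\Delta$ and the Todd class. All are preserved. So the relations (R1)--(R4) and the ideals $\cI_N$ and $\mathcal J$ are preserved, and we apply Theorems \ref{thm:main} and \ref{thm:bun}.
\end{proof}

\subsection{The KLR algebra}
Call a sequence \emph{thin} if its entries have rank one or are equal to $\delta$. By Theorem \ref{thm:main}, $\mathcal R_\alpha$ is the sum of the spaces $\cW(\ua,\ub)$ over thin $\ua,\ub$ with sum $\alpha$.

\begin{proposition}\label{prop:morita}
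Every object of $\cW$ is a retract of a shift of a thin object. Hence $A_\alpha$ and $\mathcal R_\alpha$ are Morita equivalent.
\end{proposition}

\begin{proof}
It suffices to treat one strand $\gamma$, and the case $\gamma=n\delta$ was noted above. Let $\gamma$ have rank $r>0$. Every bundle in a given quasi-compact open contains $\mathcal L^{\oplus(r-1)}$, for a fixed line bundle $\mathcal L$ of sufficiently negative degree. So there is a thin $\ug$ for which $\pi:\tC_{\ug}\to Coh_\gamma$ is dominant. A suitable product of determinants of cohomology is $\pi$-ample over that open, and a suitable power $c$ of its first Chern class has $\pi_*c\in\Q^\times$. By (R3), the total split, the coupon $c$ and the total merge compose to a nonzero multiple of the identity of $(\gamma)$.
\end{proof}

\begin{thebibliography}{BEEO}
\bibitem[AB]{AB} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
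\bibitem[BEEO]{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik, \emph{Semisimplification of the category of tilting modules for $GL_n$}, Adv. Math. 375 (2020).
\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer, S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014).
\bibitem[DKM]{DKM} N. Davidson, J. Kujawa, R. Muth, \emph{Superalgebra deformations of web categories: affine and cyclotomic webs}, arXiv:2511.21671.
\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[FK]{FK} J. F{\ae}rgeman, M. Kj{\ae}rsgaard, \emph{Local constancy of the Betti automorphic category over the moduli of curves}, arXiv:2610.12384.
\bibitem[G]{G} J. A. Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. 120 (1995).
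\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[H]{H} J. Heinloth, \emph{Cohomology of the moduli stack of coherent sheaves on a curve}, in Geometry and Arithmetic, EMS, 2012.
\bibitem[JL]{JL} S. Jindal, W. Lim, \emph{Cohomological Hall algebras and Quot schemes of curves}, arXiv:2609.08323.
\bibitem[KL]{KL} M. Khovanov, A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009).
\bibitem[La]{La} A. Latyntsev, \emph{Cohomological Hall algebras and vertex algebras}, arXiv:2110.14356.
\bibitem[Lau]{Lau} G. Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
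\bibitem[MM]{MM} R. Maksimau, A. Minets, \emph{KLR and Schur algebras for curves and semi-cuspidal representations}, arXiv:2010.01419.
\bibitem[P]{P} T. Prze\'zdziecki, \emph{Quiver Schur algebras and cohomological Hall algebras}, arXiv:1907.03679.
\bibitem[R]{R} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem[S1]{S1} O. Schiffmann, \emph{Canonical bases and moduli spaces of sheaves on curves}, Invent. Math. 165 (2006).
\bibitem[S2]{S2} O. Schiffmann, \emph{On the Hall algebra of an elliptic curve, II}, Duke Math. J. 161 (2012).
\bibitem[SW]{SW} L. Song, W. Wang, \emph{Affine and cyclotomic webs}, arXiv:2406.13172.
\bibitem[SY]{SY} O. Schiffmann, F. Yang, \emph{KLR-Schur algebra of coherent sheaves on $\mathbb P^1$: Tilting and PBW bases}, arXiv:2603.01265.
\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. 659 (2011).
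\bibitem[Y]{Y} J. Yuan, \emph{Eisenstein sheaves, Hall categories, and canonical bases}, arXiv:2612.17021.
\end{thebibliography}

\end{document}
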